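# One-sided Morse–Sard theorems with the optimal order of differentiability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azagra, Ferrera and Gómez-Gil proved that a function on $\mathbb R^n$ maps to a null set the critical points at which it has a Taylor expansion of order $n-1$ and a one-sided estimate of order $n$. We show that the optimal order of the expansion is the largest even integer below $n$. In even dimensions this saves a full derivative. We also prove a sharp estimate for critical level sets for every real order of the one-sided estimate. Finally, we extend the theorem to maps $\mathbb R^n\to\mathbb R^m$, imposing the one-sided estimate on only one linear combination of the components.

## 1. Introduction

Throughout, $\Omega\subset\mathbb R^n$ is open. Maps on $\Omega$ are not assumed continuous or measurable. A map $f$ has a *Taylor expansion of order $k$* at $x$ if
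$$f(x+h)=f(x)+T_x(h)+o(|h|^k)$$
for a polynomial map $T_x$ of degree at most $k$ with $T_x(0)=0$.

Let $f:\Omega\to\mathbb R$, let $k\ge0$ be an integer and let $s>k$ be real. Define $C_{k,s}(f)$ as the set of points $x$ for which there is a polynomial $P_x$, of any degree, with $P_x(0)=0$ and $\nabla P_x(0)=0$, whose remainder $R_x(h)=f(x+h)-f(x)-P_x(h)$ satisfies
$$R_x(h)=o(|h|^k),\qquad \liminf_{h\to0}\frac{R_x(h)}{|h|^s}>-\infty .$$
Thus $k$ is the order of two-sided control and $s$ is the order of one-sided control.

### Previous results

The Morse–Sard theorem says that the critical values of a $C^{n-m+1}$ map $\mathbb R^n\to\mathbb R^m$ form a null set. Bates [4] weakened the hypothesis to $C^{n-m,1}$. Moreira [13] proved that
$$\mathcal H^{p+(n-p)/s}\big(F(\{\operatorname{rank}DF\le p\})\big)=0 \tag{1}$$
for $F\in C^{l,\alpha}(\mathbb R^n,\mathbb R^m)$, where $l\ge1$, $0\le\alpha\le1$, $s=l+\alpha$ and $p<\min(n,m)$.

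Ferone, Korobkov and Roviello [8, Theorem 1.1], following Hajłasz, Korobkov and Kristensen [9], extended (1) to level sets. For scalar $F\in C^{l,\alpha}$ and $0<q\le n/s$, their theorem gives $\mathcal H^{n-sq}(\{\nabla F=0\}\cap F^{-1}(y))=0$ for $\mathcal H^q$-a.e. $y$.

For pointwise one-sided hypotheses, the best result I know is the main theorem of Azagra, Ferrera and Gómez-Gil [1], in its strongest form:
$$\mathcal L^1\big(f(C_{n-1,n}(f))\big)=0\qquad(n\ge2). \tag{2}$$
They note that for $n=2$ no expansion is needed. For maps into $\mathbb R^m$, the appendix of [1] requires a two-sided remainder $O(|h|^{n-m+1})$ for all components. Results under hypotheses of other kinds include those for Sobolev and $BV$ maps [5, 8, 9], approximately differentiable maps [2], and selections of smooth maps [3].

### New results

**Theorem A.** *Let $s>1$ and let $k$ be the largest even integer less than $s$. Let $f:\Omega\to\mathbb R$ and $0<q\le\min(1,n/s)$. Then*
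$$\mathcal H^{n-sq}\big(C_{k,s}(f)\cap f^{-1}(y)\big)=0\quad\text{for $\mathcal H^q$-a.e. }y\in\mathbb R .$$
*In particular $\mathcal H^{n/s}(f(C_{k,s}(f)))=0$, and for even $n$*
$$\mathcal L^1\big(f(C_{n-2,n}(f))\big)=0. \tag{3}$$

Here $\mathcal H^0$ is counting measure.

**Theorem B.** *Let $n>m\ge1$, $s=n-m+1$ and $k=\max\{1,\,2\lfloor (n-m)/2\rfloor\}$. Given $f:\Omega\to\mathbb R^m$, let $E$ be the set of points $x$ such that $f$ has a Taylor expansion of order $k$ at $x$ and $x\in C_{k,s}(\langle\lambda_x,f\rangle)$ for some $\lambda_x\in\mathbb R^m\setminus\{0\}$. Then $\mathcal L^m(f(E))=0$.*

**Proposition C (sharpness).** *If $k\ge2$, both theorems become false when $k$ is replaced by $k-1$. In Theorem A, the exponent $n-sq$ cannot be replaced by a smaller nonnegative number. In Theorem B, $s$ cannot be lowered.*

Statement (3) improves (2) in every even dimension $n\ge4$. For odd $n$, the case $s=n$, $q=1$ of Theorem A is (2), and there the order $n-1$ is optimal. In every dimension, Theorem A extends the scalar Hölder theorem of [8] to pointwise one-sided hypotheses. Theorem B contains (2) and, for $n>m$, the theorems of Sard, Bates and the appendix of [1].

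The main difficulty in (3) is that the term of degree $n-1$ in $P_x$ need not be a Taylor term. The argument of [1] that places such points on Lipschitz graphs is then unavailable. Section 4 replaces it with an algebraic rigidity lemma and a monotonicity argument.

## 2. Preliminaries

To *split* a set is to partition it into countably many pieces. By splitting, we can make finitely many pointwise constants uniform, make finite-dimensional parameters nearly constant, and make diameters small. A *form* is a homogeneous polynomial, normed by its maximum modulus on the unit sphere.

A set is *$N$-rectifiable* if, up to an $\mathcal H^N$-null set, it is covered by countably many Lipschitz images of subsets of $\mathbb R^N$. A map $g$ is *piecewise $\sigma$-Hölder* on $A$ if $A$ splits into pieces on each of which $|g(x)-g(y)|\le L|x-y|^\sigma$ for some $L$. We use two elementary facts.

- **(O1)** Suppose $g$ is scalar and each $x\in A$ satisfies $g(y)-g(x)\ge-C_x|y-x|^\sigma$ for $y\in A$ near $x$. Then $g$ is piecewise $\sigma$-Hölder on $A$. (Split, then exchange $x$ and $y$.)
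- **(O2)** If $|e|=1$ and $|\langle e,y-x\rangle|\le\frac12|y-x|$ for all $x,y\in A$, then $A$ is a Lipschitz graph over a subset of $e^\perp$.

Let $g:A\to\mathbb R^c$, $\mu\ge0$ and $q>0$. Call $A$ *$(\mu,q)$-negligible* if $\mathcal H^\mu(A\cap g^{-1}(y))=0$ for $\mathcal H^q$-a.e. $y$. This property is stable under countable unions. For $\mu=0$ it means $\mathcal H^q(g(A))=0$. For nonempty $D\subset A$ put
$$\omega(D)=(\operatorname{diam}D)^\mu(\operatorname{diam}g(D))^q,\qquad 0^0=1 .$$

The next three lemmas are variants of known facts: see respectively [9, Theorem 5.3], Ferry's lemma in [6, Appendix A], and [10].

**Lemma 1.** *Suppose that for every $\varepsilon>0$, $A$ is a countable union of sets $D_i$ with $\operatorname{diam}D_i\le\varepsilon$ and $\sum\omega(D_i)\le\varepsilon$. Then $A$ is $(\mu,q)$-negligible.*

*Proof.* Take such covers $(D_{l,i})_i$ for $\varepsilon=1/l$. The Borel function
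$$G=\liminf_{l\to\infty}\sum_i(\operatorname{diam}D_{l,i})^\mu\,\mathbf 1_{\overline{g(D_{l,i})}}$$
satisfies $G(y)\ge\mathcal H^\mu(A\cap g^{-1}(y))$. If $\mathcal H^q(\{G>0\})>0$, Frostman's lemma [11, Theorem 8.8] gives a nonzero measure $\nu$ on $\{G>0\}$ with $\nu(S)\le(\operatorname{diam}S)^q$ for all $S$. Fatou's lemma then gives $\int G\,d\nu=0$, a contradiction. ∎

**Lemma 2.** *Let $A$ be $N$-rectifiable and let $g$ be piecewise $\sigma$-Hölder on $A$, with $\sigma>1$. If $\mu+\sigma q\ge N$, then $A$ is $(\mu,q)$-negligible.*

*Proof.* We may assume that $N\ge1$ and that $g$ is $\sigma$-Hölder. Then $\omega(D)\le C(\operatorname{diam}D)^N$ when $\operatorname{diam}D\le1$, so $\mathcal H^N$-null sets have the covers required in Lemma 1. Such covers can be pushed forward by Lipschitz maps, and Hölder maps extend to closures. It therefore suffices to construct the covers for compact $A\subset\mathbb R^N$.

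Fix $\varepsilon\le1$ and an integer $M$. Call a half-open dyadic cube $I$ *good* if $\operatorname{diam}I\le\varepsilon$ and each of its $M^N$ congruent subcubes meets $A$. Any two points of $A\cap I$ are then joined by a chain in $A$ with at most $M$ steps, each of length at most $2\operatorname{diam}I/M$. Hence
$$\operatorname{diam}g(A\cap I)\le CM^{1-\sigma}(\operatorname{diam}I)^\sigma .$$
The maximal good cubes are disjoint and lie in a fixed bounded set. Their total contribution is thus at most $C'M^{(1-\sigma)q}$, which is small for large $M$. They cover all Lebesgue density points of $A$, and the rest of $A$ is null. ∎

**Lemma 3.** *Suppose $f$ has a Taylor expansion of order $k\ge2$ at each point of $E$. Then $E$ splits into pieces $A$, for each of which some $F\in C^{k-1,1}(\mathbb R^n)$ has the same value and the same Taylor polynomial of order $k-1$ as $f$ at every point of $A$.*

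*Proof.* Let $p_x(z)$ be that Taylor polynomial, including its constant term. Split so that its coefficients are bounded and $|f(z)-p_x(z)|\le L|z-x|^k$ for $|z-x|\le2\operatorname{diam}A$. For $x,y\in A$ and $r=|x-y|$, we get $|p_x-p_y|\le Cr^k$ on $B(y,r)$. By scaling and equivalence of norms on polynomials, $|\partial^\beta(p_x-p_y)(y)|\le Cr^{k-|\beta|}$ for $|\beta|<k$. The jets therefore extend to $\overline A$ with the same bounds, and Whitney's extension theorem [14, Chapter VI, Theorem 4] applies. ∎

## 3. A one-sided Morse lemma

**Proposition 4.** *Let $k\ge2$ be even, $k<\sigma\le k+1$ and $f:\Omega\to\mathbb R$. Then $f$ is piecewise $\sigma$-Hölder on $C_{k,\sigma}(f)$. Moreover, the set of $x\in C_{k,\sigma}(f)$ whose Taylor polynomial $T_x$ of order $k$ is nonzero is $(n-1)$-rectifiable.*

*Proof.* Since $\sigma\le k+1$, we may take $P_x=T_x$. Points with $P_x=0$ are handled by (O1). At the other points, let $Q_x$ be the lowest nonzero homogeneous part of $P_x$, of degree $j\in\{2,\dots,k\}$, and put
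$$W_x=\{v\in\mathbb R^n:\partial_vQ_x\equiv0\}.$$
This is a proper subspace, and $Q_x$ is invariant under translation by $W_x$. Split so that $j$ and $N=\dim W_x$ are constant. We argue by induction on $n$.

**Case 1: $j=k$.** Let $e\perp W_x$ be a unit vector. The form $\partial_eQ_x$ is nonzero and has odd degree, so it is positive at some $h_0$. Thus $Q_x(e+th_0)-Q_x(th_0)\to+\infty$ as $t\to+\infty$. By compactness of the unit sphere of $W_x^\perp$ and homogeneity, there is an integer $M\ge1$ such that
$$\text{for each }b\perp W_x\text{ there is }h\text{ with }|h|\le M|b|\text{ and }Q_x(b+h)-Q_x(h)\ge|b|^k. \tag{4}$$

Split so that $M$ is constant, and put $\varepsilon=1/(4M^k)$. Split again into pieces $A$ on which $\|Q_x-Q_y\|\le\varepsilon$ and
$$|R_x(h)|\le\varepsilon|h|^k,\qquad R_x(h)\ge-L|h|^\sigma\qquad\text{for }|h|\le(M+1)\operatorname{diam}A .$$
Let $x,y\in A$ and $r=|y-x|$. Let $b$ be the orthogonal projection of $y-x$ onto $W_x^\perp$, and take $h$ from (4). Expanding $f(y+h)$ at both $x$ and $y$ gives
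$$f(y)-f(x)=Q_x(b+h)-Q_y(h)+R_x(y-x+h)-R_y(h)\ge\tfrac12|b|^k-Cr^\sigma .$$
Combining this with the same inequality for the pair $(y,x)$, we obtain
$$|f(y)-f(x)|\le Cr^\sigma,\qquad |b|^k\le4Cr^\sigma .$$

Since $\sigma>k$, we have $|b|\le r/4$ on small enough pieces. Choose unit vectors $e_x\perp W_x$ and split so that they lie within $1/4$ of a fixed unit vector. Then (O2) applies.

**Case 2: $j<k$.** We refine the Kneser–Glaeser composition argument so as to gain one order. Take a piece $A$ and a function $F$ from Lemma 3. The map $\Phi=(\partial^\beta F)_{|\beta|=j-1}$ is of class $C^{k-j,1}$, vanishes on $A$, and satisfies $\ker D\Phi(x)=W_x$ for $x\in A$.

Split so that a fixed family of $n-N$ components of $\Phi$ has independent differentials on $A$. By the implicit function theorem, $A$ lies in an $N$-dimensional $C^{k-j,1}$ submanifold of $\Omega$ whose tangent space at each $x\in A$ is $W_x$. This proves rectifiability. If $N=0$, then $A$ is countable and we are done.

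Otherwise, cover the submanifold by countably many bi-Lipschitz $C^{k-j,1}$ parametrizations $\psi$. Fix $x=\psi(u)\in A$ and write
$$h:=\psi(u+w)-x=\pi(w)+O(|w|^{k-j+1}),$$
where $\pi$ is a polynomial map of degree at most $k-j$.

Every point $z$ of the segment $[h,\pi(w)]$ satisfies $|z|=O(|w|)$ and $\operatorname{dist}(z,W_x)=O(|w|^2)$. By translation invariance, $\nabla Q_x(z)=O(|w|^{2j-2})$. As $2j-2\ge j$, we get $\nabla P_x(z)=O(|w|^j)$. Therefore
$$f(\psi(u+w))-f(\psi(u))=P_x(\pi(w))+R_x(h)+O(|w|^{k+1}).$$
Thus $\psi^{-1}(A)\subset C_{k,\sigma}(f\circ\psi)$. Since $N<n$ and $\psi$ is bi-Lipschitz, the induction hypothesis finishes the proof. ∎

## 4. Lower bounds by forms of odd degree

In this section $d\ge3$ is odd. A nonzero form of degree $d$ is a *pure power* if it equals $\langle a,\cdot\rangle^d$ for some $a\in\mathbb R^n$. If $n=1$, all nonzero forms of degree $d$ are pure powers.

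**Proposition 5.** *Let $d<s\le d+1$, $0<q\le1$ and $\mu=n-sq\ge0$. Let $E\subset\mathbb R^n$ and $f:E\to\mathbb R$. Suppose that for each $x\in E$ there is a nonzero form $Q_x$ of degree $d$ with*
$$f(y)-f(x)\ge Q_x(y-x)-L_x|y-x|^s\qquad\text{for $y\in E$ near $x$}. \tag{5}$$
*Then $E$ is $(\mu,q)$-negligible.*

We first prove two lemmas about forms that are not pure powers.

**Lemma 6.** *Let $Q$ be a nonzero form of degree $d$ that is not a pure power, and put $\Psi(u,v)=Q(v-u)-Q(v)+Q(u)$. If $0\in S\subset\mathbb R^n$, $\mathcal H^{n-1}(S)>0$ and $\Psi=0$ on $S\times S$, then $Q=0$ on $S$.*

*Proof.* We have $\Psi\not\equiv0$, because $\Psi(u,2u)=(2-2^d)Q(u)$. Hence some nonzero polynomial $p$ vanishes on $S$. Indeed, either $\Psi(u,\cdot)\not\equiv0$ for some $u\in S$, or every $\Psi(\cdot,v)$ vanishes on $S$.

The zero set of $p$ is covered by the analytic hypersurfaces $\{\partial^\beta p=0,\ \nabla\partial^\beta p\ne0\}$. Some connected component $\Sigma$ of one of them has $\mathcal H^{n-1}(S\cap\Sigma)>0$. By analyticity, every polynomial vanishing on $S$ vanishes on $\Sigma$. Applying this to each variable in turn gives $\Psi=0$ on $(S\cup\Sigma)^2$.

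On $\Sigma$ we now have $Q(v)-Q(u)=O(|v-u|^d)$, so $Q$ is constant on $\Sigma$. Consequently $Q=0$ on $\Sigma-\Sigma$. If two tangent spaces of $\Sigma$ were different, then $\Sigma-\Sigma$ would have interior points, forcing $Q\equiv0$. So $\Sigma$ is open in an affine hyperplane $u_0+H$, and $Q=0$ on the linear hyperplane $H$.

Suppose $v\in S\setminus(u_0+H)$. Then $Q(v-u)=Q(v)-Q(u)$ is constant for $u\in\Sigma$. So $Q$ is constant on the hyperplane $v-u_0+H$, which misses $0$. By homogeneity, $Q$ is a multiple of the $d$-th power of a linear form. As $d$ is odd, it is a pure power, a contradiction. Thus $S\subset u_0+H$, and $0\in S$ gives $S\subset H$. ∎

**Lemma 7.** *For $Q$ as in Lemma 6 there is $\varepsilon>0$ with the following property. If $A\subset\mathbb R^n$ is bounded and $f:A\to\mathbb R$ satisfies*
$$|f(y)-f(x)-Q(y-x)|\le\varepsilon|y-x|^d\qquad(x,y\in A), \tag{6}$$
*then $A$ is $(n-1)$-rectifiable.*

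*Proof.* Choose a unit vector $e$ with $Q(e)\ne0$, and let $\Pi$ be the orthogonal projection onto $e^\perp$. Choose $\kappa\in(0,1)$ so that $Q$ has no zero in the cone
$$X=\{v\neq0:|\Pi v|\le\kappa|v|\}.$$
Put $\tau=\frac12(\kappa/2)^{n-1}$, and let $\mathcal H^{n-1}_\infty$ denote the unnormalized Hausdorff content. We claim that, if $\varepsilon$ is small enough,
$$x,y\in A,\quad y-x\in X,\quad r=|y-x|\quad\Longrightarrow\quad\mathcal H^{n-1}_\infty(A\cap\overline B(x,10r))\le\tau r^{n-1}. \tag{7}$$

If not, translating, rescaling and taking closures gives compact sets $S_i\subset\overline B(0,10)$ of content greater than $\tau$. Each contains $0$ and a unit vector of $X$. By (6), applied to three pairs, $\sup_{S_i\times S_i}|\Psi|\to0$. Let $S$ be a Hausdorff limit of a subsequence. Every open cover of $S$ covers all late terms of that subsequence, so $\mathcal H^{n-1}_\infty(S)\ge\tau$. Also $0\in S$, $S$ meets $X$, and $\Psi=0$ on $S\times S$. This contradicts Lemma 6 and proves (7).

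We finish with a cone argument of Besicovitch–Federer type (compare [11, Chapter 15]). Let $A_0$ be the set of $x\in A$ that are limits of points of $A\cap(x+X)$. The set $A\setminus A_0$ splits into pieces on which $|\Pi(y-x)|\ge\kappa|y-x|$, and these are Lipschitz graphs. It remains to prove $\mathcal H^{n-1}(A_0)=0$.

Let $U$ be open and bounded. For $x\in A_0\cap U$ put
$$\rho(x)=\sup\{|y-x|:y\in A\cap U\cap(x+X)\}\in(0,\operatorname{diam}U].$$
The $5r$-covering lemma gives disjoint balls $\overline B(x_i,\rho_i)$, with $x_i\in A_0\cap U$ and $\rho_i=\rho(x_i)$, whose fivefold enlargements cover $A_0\cap U$.

For $i\ne j$ we have $|x_j-x_i|>\rho_i+\rho_j$. By the definition of $\rho_i$, this forces $x_j-x_i\notin X$. Hence the balls $B(\Pi x_i,\kappa\rho_i)$ in $e^\perp$ are disjoint. They lie in a ball of radius $2\operatorname{diam}U$, so
$$\sum_i\rho_i^{n-1}\le(2\operatorname{diam}U/\kappa)^{n-1}.$$
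Applying (7) at each $x_i$, with some $r\in(\rho_i/2,\rho_i]$, gives
$$\mathcal H^{n-1}_\infty(A_0\cap U)\le\tau\sum_i\rho_i^{n-1}\le\tfrac12(\operatorname{diam}U)^{n-1}.$$
Summing over open covers yields $\mathcal H^{n-1}_\infty(A_0)\le\frac12\mathcal H^{n-1}_\infty(A_0)$. This content is finite, so it is zero. ∎

*Proof of Proposition 5.* Assign a number $\varepsilon(Q)>0$ to each nonzero form $Q$ of degree $d$; it is specified below. Apply the Lindelöf property separately to the pure powers and to the other nonzero forms. This splits $E$ into bounded pieces $A$, each with a fixed form $Q$, such that:

- the forms $Q_x$, $x\in A$, are of the same type as $Q$ (pure power or not), and $\|Q_x-Q\|\le\varepsilon(Q)/2$;
- (5) holds for all $x,y\in A$ with a single constant $L$, and $L(\operatorname{diam}A)^{s-d}\le\varepsilon(Q)/2$.

Since $Q$ is odd, (5) for the pairs $(x,y)$ and $(y,x)$ gives (6) with $\varepsilon=\varepsilon(Q)$. In particular, $f$ is $d$-Hölder on $A$.

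If $Q$ is not a pure power, take $\varepsilon(Q)$ from Lemma 7. Lemma 2 then applies, because
$$\mu+dq=n-(s-d)q\ge n-1. \tag{8}$$

It remains to treat $Q=\langle a,\cdot\rangle^d$ and $Q_x=\langle a_x,\cdot\rangle^d$. The vectors $a_x$ are bounded on $A$. Put $\gamma=s/d-1\in(0,\frac13]$.

**Step 1: a covering bound.** Fix an integer $M$ with $M^{\gamma/2}\ge4$. Take a half-open cube of side $\ell$ with an edge parallel to $a$. Divide it into $M^n$ congruent cubes, arranged in $M$ layers perpendicular to $a$.

If $A$ met five layers, there would be $x,y,z\in A$ in the cube for which $\alpha=\langle a,y-x\rangle$ and $\beta=\langle a,z-y\rangle$ are both at least $|a|\ell/M$. Then (6) would give
$$(|a|\ell/M)^d\le(\alpha+\beta)^d-\alpha^d-\beta^d\le3\varepsilon(\sqrt n\,\ell)^d .$$
Choose $\varepsilon(Q)$ so small that this is impossible. Then $A$ meets at most $4M^{n-1}$ of the subcubes. By iteration, for every $\rho\in(0,1)$ we can partition $A$ into at most $C\rho^{-(n-1)-\gamma/2}$ sets of diameter at most $\rho$.

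**Step 2: monotonicity.** Adding (5) for $(x,y)$ and $(y,x)$ gives
$$\langle a_x,y-x\rangle^d-\langle a_y,y-x\rangle^d\le2L|y-x|^s .$$
For real $\alpha\ge\beta$ we have $(\alpha-\beta)^d\le2^{d-1}(\alpha^d-\beta^d)$. Therefore
$$\langle a_y-a_x,y-x\rangle\ge-L'|y-x|^{1+\gamma},\qquad L'=2L^{1/d}. \tag{9}$$

We now use Minty's parametrization of monotone sets [12] at a single scale. Let $D$ be one of the sets from Step 1, and put $\theta=\rho^\gamma$. The image of $D$ under $J(x)=x/\rho+a_x$ has diameter at most $C$. So $D$ can be partitioned into at most $C\theta^{-n}$ classes on which $|J(y)-J(x)|\le\theta$. For $x,y$ in one class and $r=|y-x|\le\rho$, (9) gives
$$\theta r\ge\langle J(y)-J(x),y-x\rangle\ge r^2/\rho-L'\theta r .$$
Thus $|y-x|\le C\theta\rho$, and consequently $|a_y-a_x|\le C\theta$.

Fix $x_0$ in the class. Partition the class into at most $C/\theta$ cells on which $\langle a_{x_0},\cdot\rangle$ varies by at most $\theta^2\rho$. For $x,y$ in one cell, $|\langle a_x,y-x\rangle|\le C\theta^2\rho$. Also $(\theta\rho)^s=\theta^{s+d}\rho^d\le(\theta^2\rho)^d$. So (5) gives
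$$|f(y)-f(x)|\le C(\theta^2\rho)^d$$
on each cell.

**Step 3: summation.** The sum of $\omega$ over all cells is at most
$$C\rho^{-(n-1)-\gamma/2}\,\theta^{-n-1}(\theta\rho)^\mu(\theta^2\rho)^{dq}=C\rho^{\chi(q)-\gamma/2},$$
where
$$\chi(q)=1-(s-d)q+\gamma\big((2d-s)q-1\big).$$
The function $\chi$ is affine, with $\chi(0)=1-\gamma\ge\gamma$ and $\chi(1)\ge\gamma(d-2)\ge\gamma$. The sum is therefore at most $C\rho^{\gamma/2}$. Let $\rho\to0$ and apply Lemma 1. ∎

## 5. Proof of Theorem A

Put $\mu=n-sq$. If $k=0$, then $s\le2$ and $P_x(h)=O(|h|^2)$, so $f$ is piecewise $s$-Hölder on $C_{k,s}(f)$ by (O1). If $k\ge2$ and $s\le k+1$, the same holds by Proposition 4. In both cases Lemma 2 applies with $N=n$.

In the remaining case, $d=k+1\ge3$ is odd and $d<s\le d+1$. We have $C_{k,s}(f)\subset C_{k,d}(f)$. By Proposition 4, the points with $T_x\ne0$ form an $(n-1)$-rectifiable set on which $f$ is piecewise $d$-Hölder. This set is $(\mu,q)$-negligible by (8) and Lemma 2.

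At the other points, $P_x(h)=Q_x(h)+O(|h|^{d+1})$ for a form $Q_x$ of degree $d$, so (5) holds. Where $Q_x=0$, use (O1) and Lemma 2 with $\sigma=s$ and $N=n$. Where $Q_x\ne0$, use Proposition 5.

The assertion about $\mathcal H^{n/s}$ is the case $q=n/s$ if $s\ge n$, and is trivial if $s<n$. ∎

## 6. Proof of Theorem B

**Lemma 8.** *Let $k,c\ge1$ be integers, let $A$ be a countable union of Lipschitz images of subsets of $\mathbb R^{ck+1}$, and let $g:A\to\mathbb R^c$. Suppose that for each $x\in A$ there is a unit vector $\lambda_x$ such that, as $y\to x$ in $A$,*
$$g(y)-g(x)=o(|y-x|^k),\qquad\langle\lambda_x,g(y)-g(x)\rangle\ge-C_x|y-x|^{k+1}.$$
*Then $\mathcal L^c(g(A))=0$.*

*Proof.* For $c=1$, use (O1) and Lemma 2. Let $c\ge2$. After composing with the Lipschitz maps and splitting, $A\subset\mathbb R^{ck+1}$ is bounded and the second estimate holds for all $x,y\in A$ with one constant $L>0$.

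Fix $\varepsilon>0$. The sets
$$A_j=\{x\in A:|g(y)-g(x)|\le\varepsilon|y-x|^k\text{ for all }y\in A\cap\overline B(x,1/j)\}$$
increase to $A$. Partition $A_j$ into at most $Cj^{ck+1}$ sets $D$ of diameter at most $1/j$. The closed convex hull $K$ of $g(D)$ has diameter at most $\varepsilon j^{-k}$.

Put $\delta=2\sqrt c\,Lj^{-k-1}$. For $x\in D$, one of the $2c$ signed coordinate vectors $e$ satisfies $\langle\lambda_x,e\rangle\ge1/\sqrt c$. Then $g(x)-\delta e\notin K$, so $g(x)\in K\setminus(K+\delta e)$. By convexity and Fubini's theorem, this set has measure at most $\delta(\varepsilon j^{-k})^{c-1}$.

Summing gives $\mathcal L^c(g(A_j))\le C\varepsilon^{c-1}$. Lebesgue outer measure is continuous along increasing unions, so we may let $j\to\infty$ and then $\varepsilon\to0$. ∎

In Theorem B, either $(k,s)=(1,2)$, or $k\ge2$ is even and $s\in\{k+1,k+2\}$. Below, $T_x$ is the Taylor polynomial of $f$, while $P_x$ and $R_x$ refer to $\langle\lambda_x,f\rangle$.

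### Step 1: reduction to fibres

Put $K_x=\ker Df(x)$ and $Y_x=(\operatorname{im}Df(x))^\perp$. Since $\nabla P_x(0)=0$, we have $\lambda_x\in Y_x$, so $\operatorname{rank}Df(x)<m$.

Fix $0\le p<m$, and put $c=m-p$ and $N=n-p=s+c-1$. Write $f=(\varphi,g)\in\mathbb R^p\times\mathbb R^c$, and write points of $\mathbb R^n$ as $(u,v)\in\mathbb R^N\times\mathbb R^p$. After permuting coordinates, it suffices to replace $E$ by its subset where $\operatorname{rank}Df(x)=p$ and $\partial_v\varphi(x)$ is invertible. (If $p=0$, regard $\mathbb R^0$ as a point of measure one.)

Then $K_x=\ker D\varphi(x)$, and $\xi=(\xi',\xi'')\mapsto\xi''$ is an isomorphism $Y_x\to\mathbb R^c$. Normalize $|\lambda_x''|=1$.

We check that $f(E)$ is measurable. Consider tuples $(x,T,\lambda,P)$, where $T$ and $P$ are polynomial of degrees at most $k$ and $s$, with $T(0)=0$, $P(0)=0$ and $\nabla P(0)=0$. Let $Z_{ij}$ consist of the tuples for which $B(x,1/j)\subset\Omega$ and, for all $|h|<1/j$,
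$$|f(x+h)-f(x)-T(h)|\le|h|^k/i,$$
$$-j|h|^s\le\langle\lambda,f(x+h)-f(x)\rangle-P(h)\le|h|^k/i .$$
This set is closed. Indeed, along a convergent sequence of tuples the first inequality forces $f(x_l)\to f(x)$, and one then passes to the limit with the point $x+h$ held fixed.

Intersect $\bigcap_i\bigcup_jZ_{ij}$ with the condition $\lambda\ne0$ and with the rank and invertibility conditions on $DT(0)$. We obtain a Borel set on which $(x,T,\lambda,P)\mapsto f(x)$ is continuous, with image $f(E)$. So $f(E)$ is analytic, hence measurable.

Put $E_t=E\cap\varphi^{-1}(t)$. By Fubini's theorem, it suffices to prove
$$\mathcal L^c(g(E_t))=0\quad\text{for a.e. }t\in\mathbb R^p .$$

For $x\in E_t$, the map $h=(w,\eta)\mapsto(w,\varphi(x+h))$ has invertible differential at $0$. So $E_t$ splits into pieces $A$ of the following kind. The closure $\overline A$ lies in a product of open balls $U\times V\subset\Omega$, and for $x\in A$ and $x+h\in U\times V$,
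$$|\varphi(x+h)-t|\le L|h|,\qquad|h|\le L\big(|w|+|\varphi(x+h)-t|\big),\qquad|\lambda_x'|\le L. \tag{10}$$
In particular, each piece is a Lipschitz graph over a subset of $\mathbb R^N$.

### Step 2: nondegenerate points

Assume $k\ge2$, and let $S_x=D^2T_x(0)$. Call $x\in E$ *degenerate* if $\langle\xi,S_x(e,\cdot)\rangle=0$ for all $\xi\in Y_x$ and $e\in K_x$. We claim:
$$\text{for a.e. $t$, the nondegenerate points of $E_t$ form an $(N-1)$-rectifiable set.} \tag{11}$$

At each nondegenerate point, choose unit vectors $\xi_x\in Y_x$ and $e_x\in K_x$ with $\ell_x:=\langle\xi_x,S_x(e_x,\cdot)\rangle\ne0$. Split so that $\|\ell_x\|\ge1/M$ and $\|S_x\|\le M$. Given a small $\varepsilon=\varepsilon(M)$, split again so that $e_x$ and $\ell_x$ vary by at most $\varepsilon$, and so that the second-order Taylor remainders are at most $\varepsilon|h|^2$ for $|h|$ up to twice the diameter of the piece.

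Let $x,y$ lie in one piece, with $r=|y-x|$. Comparing their second-order Taylor polynomials on $B(y,r)$, as in Lemma 3, gives
$$\|Df(y)-Df(x)-S_x(y-x,\cdot)\|\le C\varepsilon r .$$
Since $Df(y)e_y=0$ and $\xi_x\in Y_x$,
$$0=\langle\xi_x,(Df(y)-Df(x))e_y\rangle=\ell_x(y-x)+O_M(\varepsilon r).$$
For small $\varepsilon$, (O2) shows that the piece is a Lipschitz graph over a subset of $\mathbb R^{n-1}$.

After further splitting, $\varphi$ is Lipschitz on each piece, so in graph coordinates it extends to a Lipschitz map $\mathbb R^{n-1}\to\mathbb R^p$. Almost every fibre of such a map is $(n-1-p)$-rectifiable [7, 3.2.22]. This proves (11).

### Step 3: the cases $k=1$ and $c\ge2$

For $x,y\in E_t$ and $\xi\in Y_x$,
$$\langle\xi'',g(y)-g(x)\rangle=\langle\xi,f(y)-f(x)\rangle. \tag{12}$$
Write $r=|y-x|$ and let $y\to x$.

If $k=1$, then $N=c+1$. The expression (12) is $o(r)$, and for $\xi=\lambda_x$ it is at least $-C_xr^2$. So Lemma 8 applies.

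Now let $k,c\ge2$. If $N\le ck$, then $p+(n-p)/k\le m$, and Lemma 3 together with (1) gives $\mathcal L^m(f(E))=0$ directly. Since $N\le k+c+1$, the only remaining possibility is $k=c=2$, $s=4$, $N=5$. In that case (12) equals
$$\tfrac12\langle\xi,S_x(y-x,y-x)\rangle+o(r^2).$$
Thus $g$ is piecewise $2$-Hölder on $E_t$. By (11) and Lemma 2, the nondegenerate points of $E_t$ have $\mathcal L^2$-null image under $g$ for a.e. $t$.

Suppose $x$ is degenerate. From $\varphi(y)=\varphi(x)$ we get $\operatorname{dist}(y-x,K_x)=O(r^2)$, so the quadratic term above is $O(r^4)$. Hence $g(y)-g(x)=o(r^2)$. For the same reason $P_x(y-x)=O(r^3)$, and so $\langle\lambda_x'',g(y)-g(x)\rangle\ge-C_xr^3$. Lemma 8 applies, since $N=ck+1$.

### Step 4: the case $c=1$, $k\ge2$

Now $N=s$. Fix $t$ and a piece $A$ as in (10). Splitting and changing the sign of $g$ if necessary, assume $\lambda_x''=1$ on $A$. Let $A'\subset U$ be the projection of $A$.

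The fibre $\varphi^{-1}(t)$ need not be a manifold, so we construct an approximate parametrization. Choose $\zeta(u)\in\{u\}\times V$ for each $u\in U$ so that
$$|\varphi(\zeta(u))-t|\le\inf_{v\in V}|\varphi(u,v)-t|+\operatorname{dist}(u,A')^{k+1}. \tag{13}$$
This is possible also for $u\in\overline{A'}$, because (10) gives $\varphi=t$ on $\overline A$. By (10), $\zeta(u)=x$ whenever $x=(u,v)\in A$. Define
$$\tilde f(u)=g(\zeta(u))+L\,|\varphi(\zeta(u))-t|\qquad(u\in U).$$
Then $\tilde f(u)=g(u,v)$ for $(u,v)\in A$.

Fix $x=\zeta(u)\in A$, and let $T_x^\varphi$ be the Taylor polynomial of $\varphi$ at $x$. The implicit function theorem gives a smooth map $\pi(w)=(w,\eta(w))$ near $0$ with $\pi(0)=0$ and $T^\varphi_x(\pi(w))=0$. Moreover,
$$|h-\pi(w)|\le C|T^\varphi_x(h)|\quad\text{for all small }h=(w,\eta).$$

Now take $h=\zeta(u+w)-x$. Using $x+\pi(w)$ as a competitor in (13) gives $\varphi(x+h)-t=o(|w|^k)$. Then (10) gives $h=O(|w|)$. Hence $T_x^\varphi(h)=o(|w|^k)$, and so
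$$h=\pi(w)+o(|w|^k). \tag{14}$$
By the definition of $\tilde f$,
$$\tilde f(u+w)-\tilde f(u)=P_x(h)+R_x(h)+\delta(w),$$
where
$$\delta(w)=L|\varphi(x+h)-t|-\langle\lambda_x',\varphi(x+h)-t\rangle$$
is nonnegative and is $o(|w|^k)$.

On the segment $[h,\pi(w)]$ we have $\nabla P_x=O(|w|)$. So (14) gives $P_x(h)=P_x(\pi(w))+O(|w|^{k+1})$. If $x$ is degenerate, then $D^2P_x(0)=\langle\lambda_x,S_x\rangle$ annihilates $K_x$. The segment lies within $O(|w|^2)$ of $K_x$, so in that case $\nabla P_x=O(|w|^2)$ on it, and the error improves to $O(|w|^{k+2})$.

Replace the smooth function $P_x\circ\pi$ by its Taylor polynomial of degree $k+1$. We conclude that $u\in C_{k,k+1}(\tilde f)$ always, and that $u\in C_{k,s}(\tilde f)$ if $x$ is degenerate.

If $s=k+1$, Theorem A in $\mathbb R^s$ gives $\mathcal L^1(g(A))=0$. If $s=k+2$, Theorem A handles the degenerate points. In this case Proposition 4, applied to $\tilde f$, also shows that $g$ is piecewise $(s-1)$-Hölder on $A$. By (11) and Lemma 2, the nondegenerate points have null image for a.e. $t$. This proves Theorem B. ∎

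## 7. Proof of Proposition C

We use a standard Cantor construction. Let $\sigma>1$, $0<q\le1$ and $\mu\ge0$ satisfy $\mu+\sigma q<n$. For small $\rho>0$ put $a=\lceil\rho^{-\sigma q}\rceil$ and $b=\lceil\rho^{-\mu}\rceil$. The unit cube of $\mathbb R^n$ contains $ab$ disjoint closed cubes of side $\rho$. They generate a self-similar set $K$, whose points are coded by sequences $(i_l,j_l)_{l\ge1}$ with $0\le i_l<a$ and $0\le j_l<b$. On $K$ define
$$f(x)=\sum_{l\ge1}i_l\,a^{-l/q}.$$

If the codes of $x$ and $y$ first differ at place $l$, then $|x-y|\ge C^{-1}\rho^l$ and $|f(x)-f(y)|\le C\rho^{\sigma l}$. So $f$ is $\sigma$-Hölder on $K$. Extend $f$ to $\mathbb R^n$ by its value at a nearest point of $K$. Then
$$|f(x+h)-f(x)|\le C|h|^\sigma\qquad(x\in K,\ h\in\mathbb R^n). \tag{15}$$

The set $f(K)$ is self-similar, with $a$ pieces of ratio $a^{-1/q}$ satisfying the open set condition. So $\mathcal H^q(f(K))>0$. For a fixed sequence $(i_l)$, the uniform measure on the sequences $(j_l)$ gives each cube of generation $l$ mass at most $\rho^{\mu l}$. By the mass distribution principle,
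$$\mathcal H^\mu(K\cap f^{-1}(y))>0\qquad\text{for every }y\in f(K).$$

*Theorem A.* Take $\sigma=s$ and any $0\le\mu<n-sq$. By (15), $K\subset C_{k,s}(f)$ with $P_x=0$. So the exponent $n-sq$ cannot be lowered.

If $k\ge2$, take instead $\sigma=k$ and $\mu=n-sq$. Since $k$ is even, $P_x(h)=-C|h|^k$ is a polynomial. By (15), its remainder satisfies $0\le R_x(h)\le2C|h|^k$. Thus $K\subset C_{k-1,s}(f)$, and the theorem fails for $k-1$.

*Theorem B.* Perform the construction in $\mathbb R^s$, where $s=n-m+1$, with $q=1$ and $\mu=0$. The map $(u,v)\mapsto(v,f(u))$, with $v\in\mathbb R^{m-1}$, sends $K\times\mathbb R^{m-1}$ onto a set of positive measure. Take $\lambda=(0,\dots,0,1)$. The choice $\sigma=k\ge2$ shows that $k$ cannot be replaced by $k-1$. Any choice $k<\sigma<s$ shows that $s$ cannot be replaced by $\sigma$. ∎
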